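\documentclass[10pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\dg}{\operatorname{\widehat{deg}}}
\newcommand{\slope}{\widehat{\mu}}
\newcommand{\smax}{\widehat{\mu}_{\max}}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\ov}{\overline}

\begin{document}

\title{An elementary proof of the additivity of maximal slopes\\
of Hermitian vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Chen's upper bound for the maximal slope of a tensor product of Hermitian vector bundles over a ring of algebraic integers. The proof produces no error term, so it also yields Bost's conjecture, recently proved by Chen and Yuan. We bound the slope of a subbundle whose orthogonal projector has almost scalar partial traces by counting ranks in tensor powers. The general case is reduced to this one by varying the metrics at one Archimedean place. Besides the basic properties of slopes, we use only Minkowski's First Theorem and the Cauchy--Schwarz inequality.
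\end{abstract}

\section{Introduction}

On a smooth projective curve in characteristic $0$, the maximal slope of vector bundles is additive under tensor product. This follows from the theorem of Narasimhan and Seshadri \cite{NS}, and Ramanan and Ramanathan \cite{RR} gave a proof based on the instability flags of geometric invariant theory. This article concerns the arithmetic counterpart.

Let $K$ be a number field with ring of integers $\OK$. A \emph{Hermitian vector bundle} $\ov E$ on $\Spec\OK$ consists of a finitely generated projective $\OK$-module $E$ and, for each Archimedean place $v$, an inner product on the real or complex vector space $E_v=E\otimes_{\OK}K_v$. Equivalently, one gives a conjugation-invariant family of Hermitian norms indexed by the complex embeddings of $K$. If $e_1,\dots,e_r\in E$ form a basis of $E_K$, the normalized \emph{Arakelov degree} is
\begin{equation}\label{eq:degree}
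\dg\ov E=\frac1{[K:\mathbb Q]}\Big(\log\#\big(E/\textstyle\sum_i\OK e_i\big)
-\displaystyle\frac12\sum_{v\mid\infty}[K_v:\mathbb R]\log\det\big(\langle e_i,e_j\rangle_v\big)\Big).
\end{equation}
For $E\ne0$, the \emph{slope} is $\slope(\ov E)=\dg\ov E/\rk E$. The \emph{maximal slope} $\smax(\ov E)$ is the largest slope of a non-zero submodule with the induced metrics.

Bost conjectured in 1997 that $\smax$ is additive under tensor product. The general results in this direction, and the tools behind them, are the following.
\begin{enumerate}[1)]
\item Bost and K\"unnemann \cite{BK} deduced from Minkowski's First Theorem an upper bound for $\smax(\ov E\otimes\ov F)$ whose error term involves the ranks and the discriminant of $K$.
\item Chen \cite[Theorem 1.1]{Chen} obtained a bound independent of $K$:
\begin{equation}\label{eq:chen}
\smax(\ov E_1\otimes\cdots\otimes\ov E_n)\le\sum_{i=1}^n\Big(\smax(\ov E_i)+\log\rk E_i\Big).
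\end{equation}
His proof combines classical invariant theory, the Hilbert--Mumford criterion, Kempf's flag and the Ramanan--Ramanathan reduction. Chen and Moriwaki \cite{CM} extended this method to adelic curves.
\item Andr\'e \cite{Andre}, Gaudron and R\'emond \cite{GR}, and Bost and Chen \cite{BC} reduced the error term. Their arguments are short once one has an absolute Siegel lemma with a constant logarithmic in the rank. They obtain this input from Zhang's theory of ample line bundles on arithmetic varieties \cite{Zhang}.
\item Chen and Yuan \cite{CY} recently proved the conjecture, even over proper adelic curves with countable underlying field of characteristic $0$. They estimate the covolumes of rectangular Specht lattices by means of Young's seminormal form and the distribution of random tableaux. This settles the case of geometrically semistable subspaces, and instability filtrations give the general case.
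\end{enumerate}

We give an elementary proof of \eqref{eq:chen}, in the sharp form due to Chen and Yuan.

\begin{theorem}\label{thm:main}
For every number field $K$ and all non-zero Hermitian vector bundles $\ov E_1,\dots,\ov E_n$ on $\Spec\OK$,
\[
\smax(\ov E_1\otimes\cdots\otimes\ov E_n)=\sum_{i=1}^n\smax(\ov E_i).
\]
In particular, \eqref{eq:chen} holds.
\end{theorem}

What is new is the proof. It needs no invariant theory, no instability flag, no theory of representations of the symmetric group, no absolute Siegel lemma and no extension of $K$. It uses an Archimedean place and Minkowski's theorem, and does not cover the general adelic curves of \cite{CY}.

The idea is as follows. Suppose that $\ov V\subset\ov E\otimes\ov F$ has larger slope than $\ov E\otimes\ov F$. Then most of $V^{\otimes N}$ lies in a term of the Harder--Narasimhan filtration of $\ov E^{\otimes N}\otimes\ov F^{\otimes N}$ which has exponentially small relative rank. This term is preserved when one permutes the copies of $E$ and leaves those of $F$ in place. By the Cauchy--Schwarz inequality, this is impossible if the projector onto $V$ has almost scalar partial traces. On the other hand, in a counterexample of minimal rank one can shrink the metrics until the partial traces are almost scalar.

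Several ingredients have precedents. The plan of treating first the subspaces in good position is that of \cite{Chen,BC}, and symmetric groups acting on high tensor powers are central to \cite{CY}. The invariance of the Harder--Narasimhan filtration under isometries is exploited in \cite{Bost,GR,Remond}. Lemma \ref{lem:rank} is Chernoff's bound, used in the spirit of the law of large numbers in \cite{FW}. The polynomial growth of the space of symmetric tensors is a familiar tool in quantum information theory, see \cite{CKR}. Making partial traces scalar by optimizing metrics is the idea of Kempf and Ness \cite{KN} and of operator scaling \cite{Gurvits}. Finally, an extremal argument in which non-stable lattices are handled by induction on the rank, and stable ones by differentiation, appears in \cite{RS}.

Section \ref{sec:prelim} recalls the basic facts on slopes. Section \ref{sec:powers} contains two estimates in tensor powers, which are combined in Section \ref{sec:balanced} to bound the slope of an almost balanced subbundle. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

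\section{Notation and preliminary results}\label{sec:prelim}

We fix $K$ and write \emph{bundle} for Hermitian vector bundle on $\Spec\OK$. A \emph{subbundle} is any submodule with the induced metrics. It is \emph{saturated} if the quotient is torsion-free, and the quotient then carries the quotient metrics. A \emph{morphism} is an $\OK$-linear map of operator norm at most $1$ at every Archimedean place. The zero bundle has degree $0$. A non-zero bundle is \emph{semistable} if its slope equals its maximal slope, and \emph{stable} if all its non-zero subbundles of smaller rank have strictly smaller slope.

We use the following standard facts, for which see \cite{Stuhler,Grayson} and the appendix of \cite{Bost}.
\begin{enumerate}[(a)]
\item The degree is additive in short exact sequences and changes sign under duality. One has $\slope(\ov E\otimes\ov F)=\slope(\ov E)+\slope(\ov F)$.

\item If there is an injective morphism $\ov E\to\ov F$ between bundles of the same rank, then $\dg\ov E\le\dg\ov F$. Consequently, if $E'\subset E$ is saturated and $\pi:E\to E/E'$ is the projection, every subbundle $\ov V$ of $\ov E$ satisfies
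\begin{equation}\label{eq:devissage}
\dg\ov V\le\dg\ov{V\cap E'}+\dg\ov{\pi(V)}.
\end{equation}

\item A bundle has only finitely many saturated subbundles of degree above a given real number. If the norms of all vectors change by factors in $[e^{-\varepsilon},e^{\varepsilon}]$, the slope of each non-zero subbundle changes by at most $\varepsilon$. Hence $\smax$ is continuous in the metrics, and a stable bundle remains stable under a small change of metrics.

\item Every bundle $\ov E$ has a unique filtration by saturated subbundles whose successive quotients are semistable with strictly decreasing slopes (the Harder--Narasimhan filtration). Let $\ov E^+$ be the term, possibly zero, built from the quotients of slope $\ge0$. Then $\dg\ov E^+\ge0$, every subbundle of $\ov E/\ov E^+$ has degree $\le0$, and $E^+$ is preserved by all isometric automorphisms of $\ov E$.

\item (Minkowski's First Theorem.) Every bundle $\ov V$ of rank $k\ge1$ has a line subbundle of degree at least $\slope(\ov V)-c_k$, where $c_k$ depends only on $k$ and $K$. An explicit value is given in \cite[(3.27)]{BK}; we shall not need it.
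\end{enumerate}

The next lemma is the estimate of Bost and K\"unnemann. We recall its proof (compare \cite[\S1]{Andre}).

\begin{lemma}\label{lem:weak}
If $\ov V$ is a subbundle of rank $k\ge1$ of $\ov E\otimes\ov F$, then
\[
\slope(\ov V)\le\smax(\ov E)+\smax(\ov F)+c_k.
\]
\end{lemma}

\begin{proof}
Take $\ov L\subset\ov V$ as in (e). The operator norm is at most the Hilbert--Schmidt norm, so the inclusion $L\subset E\otimes F$ defines a non-zero morphism $\ov L\otimes\ov E^\vee\to\ov F$. Dividing by its kernel gives an injective morphism $\ov L\otimes\ov G^\vee\to\ov F$, where $\ov G$ is a non-zero subbundle of $\ov E$. By (a) and (b), $\dg\ov L\le\slope(\ov G)+\smax(\ov F)\le\smax(\ov E)+\smax(\ov F)$.
\end{proof}

\section{Two estimates in tensor powers}\label{sec:powers}

\begin{lemma}\label{lem:rank}
Let $\ov G$ be a bundle of rank $g$ and negative degree. There exists $\theta\in(0,1)$ such that, for all $N\ge1$, every subbundle $\ov U$ of $\ov G^{\otimes N}$ of degree $\ge0$ satisfies $\rk U\le(\theta g)^N$.
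\end{lemma}

\begin{proof}
Choose a complete flag of saturated subbundles of $\ov G$, with successive quotients $\ov L_1,\dots,\ov L_g$ of degrees $d_1,\dots,d_g$. Since $\sum_i d_i<0$, we can fix a small $t>0$ such that
\[
\theta:=\frac1g\sum_{i=1}^g e^{td_i}<1.
\]
The bundle $\ov G^{\otimes N}$ has a complete flag whose successive quotients are the $\ov L_{i_1}\otimes\cdots\otimes\ov L_{i_N}$, in the lexicographic order of $I=(i_1,\dots,i_N)$. Their degrees are $d_I=d_{i_1}+\dots+d_{i_N}$. Intersect this flag with $U$, and let $S$ be the set of indices $I$ at which the rank jumps. Then $\#S=\rk U$, and (b) gives $0\le\dg\ov U\le\sum_{I\in S}d_I$. Therefore
\[
\rk U\le\sum_{I\in S}(1+td_I)\le\sum_{I}e^{td_I}=(\theta g)^N.\qedhere
\]
\end{proof}

The second estimate is pure linear algebra. We write $\|X\|$ for the operator norm and $\|X\|_2=\tr(XX^*)^{1/2}$ for the Hilbert--Schmidt norm. Let $A$ and $B$ be inner product spaces, both real or both complex, of dimensions $r$ and $s$. Let $V\subset A\otimes B$ be a subspace of dimension $k\ge1$, and let $P$ be the orthogonal projector onto $V$. The \emph{partial traces} $P_1\in\End(A)$ and $P_2\in\End(B)$ are defined by
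\[
\tr(P_1X)=\tr\big(P(X\otimes1)\big),\qquad\tr(P_2Y)=\tr\big(P(1\otimes Y)\big)
\]
for all $X\in\End(A)$ and $Y\in\End(B)$. They are self-adjoint, positive semidefinite and of trace $k$. Hence
\[
\beta(V):=\frac{r\|P_1\|}{k}\cdot\frac{s\|P_2\|}{k}\ge1,
\]
with equality exactly when both are scalar. We identify $(A\otimes B)^{\otimes N}$ with $A^{\otimes N}\otimes B^{\otimes N}$.

\begin{lemma}\label{lem:overlap}
If a subspace $U\subset A^{\otimes N}\otimes B^{\otimes N}$ is preserved by all permutations of the $N$ factors $A$, then
\[
\left(\frac{\dim(U\cap V^{\otimes N})}{k^N}\right)^2\le(N+1)^{r^2}\,\beta(V)^N\,\frac{\dim U}{(rs)^N}.
\]
\end{lemma}

\begin{proof}
The orthogonal projector $\Pi=P^{\otimes N}$ onto $V^{\otimes N}$ has partial traces $P_1^{\otimes N}$ and $P_2^{\otimes N}$. Put $M=(\|P_1\|\,\|P_2\|)^N$. For $X\in\End(A^{\otimes N})$ and $Y\in\End(B^{\otimes N})$, the Cauchy--Schwarz inequality applied to $\Pi(X\otimes1)$ and $(1\otimes Y)\Pi$ gives
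\begin{equation}\label{eq:cs}
\big|\tr\big(\Pi(X\otimes Y)\big)\big|^2\le\tr(P_1^{\otimes N}XX^*)\,\tr(P_2^{\otimes N}Y^*Y)\le M\,\|X\|_2^2\,\|Y\|_2^2.
\end{equation}

The permutations are isometries, so they commute with the orthogonal projector $Q$ onto $U$. Thus $Q\in\mathcal S\otimes\End(B^{\otimes N})$, where $\mathcal S$ is the space of symmetric tensors in $\End(A)^{\otimes N}=\End(A^{\otimes N})$. Its dimension is $d=\binom{N+r^2-1}{N}\le(N+1)^{r^2}$. Write $Q=\sum_{i=1}^dX_i\otimes Y_i$, where $(X_i)$ is an orthonormal basis of $\mathcal S$ for $\|\cdot\|_2$. Then $\sum_i\|Y_i\|_2^2=\|Q\|_2^2=\dim U$.

The operator $\Pi Q\Pi$ is positive semidefinite and is the identity on $U\cap V^{\otimes N}$. By \eqref{eq:cs},
\[
\dim(U\cap V^{\otimes N})\le\tr(\Pi Q)\le\sqrt M\sum_{i=1}^d\|Y_i\|_2\le\sqrt{Md\dim U}.
\]
Squaring and substituting $M=(\beta(V)k^2/(rs))^N$ proves the lemma.
\end{proof}

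\section{Upper bound for the slope of an almost balanced subbundle}\label{sec:balanced}

From now on we fix an Archimedean place $v$ of $K$. Let $\ov E$ and $\ov F$ be bundles of ranks $r$ and $s$, and let $\ov V\subset\ov E\otimes\ov F$ be a subbundle of rank $k\ge1$. For any pair $h$ of inner products on $E_v$ and $F_v$, not necessarily the given ones, let $\beta_h$ be the number $\beta(V_v)$ computed with $h$. We say that $V$ is \emph{almost balanced} if $\inf_h\beta_h=1$. This condition does not involve the metrics of $\ov E$ and $\ov F$.

\begin{proposition}\label{prop:balanced}
If $V$ is almost balanced, then $\slope(\ov V)\le\slope(\ov E)+\slope(\ov F)$.
\end{proposition}

\begin{proof}
Suppose not, and put $\ov W=\ov E\otimes\ov F$. After multiplying the norms of $\ov E$ by a constant, we may assume that
\[
\slope(\ov W)<0<\slope(\ov V).
\]
Choose $\theta<1$ such that Lemma \ref{lem:rank} holds for both $\ov W$ and $\ov V^\vee$. For $N\ge1$, let $\ov U=(\ov W^{\otimes N})^+$. As $\dg\ov U\ge0$, we have
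\begin{equation}\label{eq:small}
\rk U\le\theta^N(rs)^N.
\end{equation}
The quotient $\ov R$ of $\ov V^{\otimes N}$ by $U\cap V^{\otimes N}$ has an injective morphism to $\ov W^{\otimes N}/\ov U$, so $\dg\ov R\le0$ by (b) and (d). Thus $\ov R^\vee$ is a subbundle of $(\ov V^\vee)^{\otimes N}$ of degree $\ge0$, and its rank is at most $(\theta k)^N$. In other words,
\begin{equation}\label{eq:large}
\rk(U\cap V^{\otimes N})\ge(1-\theta^N)k^N.
\end{equation}

The permutations of the $N$ factors $E$ are isometric automorphisms of $\ov W^{\otimes N}=\ov E^{\otimes N}\otimes\ov F^{\otimes N}$, so they preserve $U$ by (d). We may therefore apply Lemma \ref{lem:overlap} to $U_v$ and $V_v$, with an arbitrary pair $h$ of inner products on $E_v$ and $F_v$. With \eqref{eq:small} and \eqref{eq:large} it gives
\[
(1-\theta^N)^2\le(N+1)^{r^2}(\theta\beta_h)^N.
\]
Letting $N\to\infty$, we get $\beta_h\ge1/\theta>1$. Since $\theta$ does not depend on $h$, this contradicts the hypothesis.
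\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By induction on $n$, it is enough to treat two bundles $\ov E$ and $\ov F$. Tensoring subbundles of maximal slope shows that $\smax(\ov E\otimes\ov F)\ge\smax(\ov E)+\smax(\ov F)$. Call $(\ov E,\ov F)$ a \emph{counterexample} if this inequality is strict, and a \emph{minimal} one if moreover $\rk E+\rk F$ is as small as possible.

\begin{lemma}\label{lem:stable}
In a minimal counterexample, both bundles are stable.
\end{lemma}

\begin{proof}
Suppose that $\ov E$ is not stable. Then it has a saturated subbundle $\ov E'$, different from $0$ and $\ov E$, of slope $\smax(\ov E)$. Clearly $\smax(\ov E')=\smax(\ov E)$. The quotient $\ov E''=\ov E/\ov E'$ satisfies $\smax(\ov E'')\le\smax(\ov E)$, because for $E'\subset G\subset E$ we have
\[
\dg(\ov G/\ov E')=\dg\ov G-\dg\ov E'\le(\rk G-\rk E')\,\smax(\ov E).
\]
By \eqref{eq:devissage} and minimality,
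\[
\smax(\ov E\otimes\ov F)\le\max\big\{\smax(\ov E'\otimes\ov F),\,\smax(\ov E''\otimes\ov F)\big\}\le\smax(\ov E)+\smax(\ov F),
\]
a contradiction. The same argument applies to $\ov F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $(\ov E,\ov F)$ is a minimal counterexample, of ranks $r$ and $s$. Choose a subbundle $\ov V\subset\ov E\otimes\ov F$, of rank $k\ge1$, such that
\begin{equation}\label{eq:bad}
\slope(\ov V)>\smax(\ov E)+\smax(\ov F).
\end{equation}
For every $\lambda>1$ we shall find $h$ with $\beta_h\le\lambda^2$. Then $V$ is almost balanced, and Proposition \ref{prop:balanced} contradicts \eqref{eq:bad}.

\smallskip
\emph{Choice of $h$.} Let $h_0$ be the given pair of inner products on $E_v$ and $F_v$. Let $\mathcal H$ be the set of pairs of inner products whose norms are everywhere at most those of $h_0$. For $h\in\mathcal H$, denote by $\ov E_h$, $\ov F_h$ and $\ov V_h\subset\ov E_h\otimes\ov F_h$ the bundles obtained by using $h$ at $v$ and keeping the metrics at the other places. Put
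\[
m(h)=\smax(\ov E_h)+\smax(\ov F_h),\qquad f(h)=\slope(\ov V_h)-\lambda\,m(h).
\]
The function $f$ is continuous by (c), and Lemma \ref{lem:weak} gives
\[
f(h)\le c_k-(\lambda-1)\,m(h)\le c_k-(\lambda-1)\big(\slope(\ov E_h)+\slope(\ov F_h)\big).
\]
The closure of $\mathcal H$ among pairs of positive semidefinite forms is compact. When $h$ tends to a point of the closure outside $\mathcal H$, the product of its two Gram determinants tends to $0$. Then $\slope(\ov E_h)+\slope(\ov F_h)\to+\infty$ by \eqref{eq:degree}, and so $f(h)\to-\infty$. Hence $f$ attains its maximum at some $h\in\mathcal H$, which we now fix.

We have $m(h)\ge m(h_0)$ by (b), and $f(h)\ge f(h_0)$. Therefore
\[
\slope(\ov V_h)-m(h)=f(h)+(\lambda-1)\,m(h)\ge f(h_0)+(\lambda-1)\,m(h_0)=\slope(\ov V)-m(h_0)>0.
\]
So $(\ov E_h,\ov F_h)$ is again a minimal counterexample. By Lemma \ref{lem:stable}, $\ov E_h$ and $\ov F_h$ are stable.

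\smallskip
\emph{First variation at $h$.} All projectors and norms below refer to $h$. Let $P$ be the orthogonal projector onto $V_v$. Let $p$ be the orthogonal projector of $E_v$ onto an eigenline of $P_1$ for its largest eigenvalue, so that
\[
\tr\big(P(p\otimes1)\big)=\tr(P_1p)=\|P_1\|.
\]
For $0\le t<1$, replace the inner product $\langle x,y\rangle$ on $E_v$ by $\langle(1-tp)x,y\rangle$, and keep the one on $F_v$. This gives a point $h(t)\in\mathcal H$. The Gram determinant of a basis of $E_v$ is multiplied by $1-t$, and that of a basis of $V_v$ by
\[
\det\big(1-tP(p\otimes1)|_{V_v}\big)=1-t\|P_1\|+O(t^2).
\]
For small $t$, the bundle $\ov E_{h(t)}$ is stable by (c), so its maximal slope is its slope. Formula \eqref{eq:degree} and the maximality of $f(h)$ now give
\[
0\ge f(h(t))-f(h)=\frac{[K_v:\mathbb R]}{2[K:\mathbb Q]}\Big(\frac{\|P_1\|}{k}-\frac{\lambda}{r}\Big)t+O(t^2).
\]
Thus $r\|P_1\|/k\le\lambda$. Exchanging the roles of $E$ and $F$, we also get $s\|P_2\|/k\le\lambda$. Hence $\beta_h\le\lambda^2$, as required.
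\end{proof}

\end{document}
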